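# A Sharp Threshold for the Equi-Energy Sampler in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equi-energy sampler is an adaptive Monte Carlo method in which each chain in a temperature ladder occasionally jumps to a past sample of the next hotter chain. With two temperatures it can decorrelate faster than parallel tempering. We show that this comparison can be reversed when the number of temperatures grows with the dimension. For the Curie–Weiss model with $N$ spins and about $\sqrt N$ temperatures, on which parallel tempering is rapidly mixing, the jump probability has a threshold at $N^{-3/2}$. Below the threshold the sampler is accurate in polynomial time. Above it, when jumps preserve the energy exactly, almost all samples lie in one mode for a stretched exponential time. This happens even if every chain starts in equilibrium, and a longer burn-in does not help. For a constant jump probability we prove a lower bound that allows wide energy rings and any burn-in schedule, and we exhibit a product measure on which the effective sample size stays at one. The upper bound comes from a general finite sample theorem for multimodal targets.

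## 1. Introduction

Markov chain Monte Carlo algorithms that make local moves are slow on multimodal targets. The usual remedy is parallel tempering [10], which runs chains at a ladder of temperatures and swaps their current states. The equi-energy sampler of Kou, Zhou and Wong [14] is an adaptive alternative. Each chain stores its history, and with probability $p$ the next colder chain tries to jump to a stored sample of about its own energy.

If the stored samples were fresh exact draws, each level would be a Markov chain that can change modes at a rate of order $p$. The case for the algorithm is that it should inherit the speed of this *limiting chain*. A high-dimensional target needs many temperatures, however, and the errors of each level are passed to the next. This paper asks whether the speed of the limiting chain survives.

### 1.1. Previous Work on the Equi-Energy Sampler

For a fixed number of levels, ergodicity of the sampler and its variants is proved in [1, 9, 13], and rates of convergence are given in [3]. Reusing past samples is known to inflate the asymptotic variance [2, 6]. Barta [4] studies how quickly a related sampler forgets its starting point.

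Pillai and Smith [19] used curvature to obtain finite sample bounds. They also gave a two-level example in which the autocovariance of the sampler, after a learning period, decays faster than that of parallel tempering. Their general bounds deteriorate rapidly with the number of levels. They ask when the sampler can be guaranteed to be not much worse than its underlying Metropolis chain.

Schmidler and Woodard [20] and Ebbers and Löwe [8] prove exponential lower bounds for targets such as the mean-field Potts model, on which parallel tempering is also slow. The Curie–Weiss model is the standard example on which tempering succeeds [17, 21], and ideal equi-energy moves make it rapidly mixing as well [5]. Polynomial bounds under local mixing assumptions are known for tempering [21] and for sequential Monte Carlo [12, 18]. We know of no bound of this kind for the equi-energy sampler, and of no earlier superpolynomial lower bound for it on a target where tempering is fast.

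### 1.2. Our Contribution

Our main result, Theorem 2, locates the point at which the sampler stops working on the Curie–Weiss model. If $p\le N^{-3/2-\gamma}$, it is accurate in polynomial time. If $p\ge N^{-3/2+\gamma}$ and the rings are the level sets of the energy, the autocorrelation of the mode indicator tends to one at all lags up to $\exp(N^{\gamma/100})$. The scale $N^{3/2}$ is the relaxation time of the local dynamics at the critical temperature [7, 15]. So the sampler works only if its chains have time to relax between jumps.

The cause is a founder effect. Each level reaches slightly lower energies than the level above it, and it gets there by passing through rings that hold very few stored samples. Eventually one excursion of one chain becomes the ancestor of almost everything at colder levels. A longer run moves these sparse rings further out, but does not remove them. A similar effect in expanding populations is known as gene surfing [11].

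Three further results complete the picture.

- Theorem 1 is a general upper bound. For bimodal targets, and for any number of modes related by a symmetry, it is polynomial in the number of levels under assumptions like those used for parallel tempering.
- Theorem 3 shows that for constant $p$ the mixing time on the Curie–Weiss model is at least $e^{c\sqrt N}$, for every burn-in schedule and all rings of width $O(\sqrt N)$.
- Theorem 4 addresses the question of Pillai and Smith. On a product measure, with every underlying kernel positively curved, the sampler is worse than plain Metropolis by a stretched exponential factor.

### 1.3. Paper Guide

Section 2 sets notation and defines the algorithm. Section 3 proves the general upper bound. Section 4 contains the threshold and the other lower bounds. Section 5 lists open problems, and the Appendix proves the estimates we need for birth and death chains.

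## 2. Preliminaries

### 2.1. Notation

Distances between probability measures are in total variation, and $\mu(f)=\int f\,d\mu$. The letters $c,C$ denote positive constants that may change from line to line. We write $x\asymp y$ if $c\le x/y\le C$. For a positive function $g$, put $\operatorname{osc}(g)=\log(\max g/\min g)$. The hitting time of $y$ is $\tau_y$.

### 2.2. The Algorithm

Fix an energy $V$ on a space $\Omega$ and distributions $\pi_j\propto e^{-\beta_jV}$ for $0\le j\le K$. The target is $\pi_0$, and level $K\ge1$ is the hottest. Let $P_j$ be a $\pi_j$-reversible *local* kernel and let $w_j=d\pi_j/d\pi_{j+1}$. Partition $\Omega$ into $m$ *rings* of positive probability, each the preimage of an interval under $V$.

For a distrib $\nu$ on $\Omega$, the jump kernel $J_j^\nu(x,\cdot)$ draws $y$ from $\nu$ conditioned on the ring of $x$, and accepts it with probability
$$\alpha_j(x,y)=\min\{1,\,w_j(y)/w_j(x)\}.$$
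If $\nu$ gives that ring no mass, we call the ring *empty* and the chain stays at $x$.

Fix $0<p\le1/2$ and starting times $0=T_K\le\dots\le T_0$. Level $K$ evolves by $P_K$. For $j<K$ and $t\ge T_j$,
$$X^{(j)}_{t+1}\sim\big((1-p)P_j+pJ_j^{\nu}\big)(X^{(j)}_t,\cdot),$$
where the *pool* $\nu$ is the empirical measure of $\{X^{(j+1)}_s:T_{j+1}\le s\le t\}$. A step that uses $J_j^\nu$ is an *attempt*. The sampler has *lag* $T$ if $T_j=(K-j)T$, as in [14]. We write $\widehat\pi_t(f)$ for the average of $f(X^{(0)}_s)$ over $T_0\le s\le t$.

### 2.3. Birth and Death Chains

Let $Q$ be a birth and death kernel on $\{0,1,\dots\}$ with stationary law $\bar\pi$, and put $\kappa(k)=\bar\pi(k)Q(k,k+1)$. Given a base point $o$, let $H(y)=\sum_{k=o}^{y-1}1/\kappa(k)$. We use the following standard facts [16], the last two for $o\le k\le y$:
$$\mathbb E_k\tau_{k+1}=\frac{\bar\pi[0,k]}{\kappa(k)},\qquad \mathbb E_{k+1}\tau_k=\frac{\bar\pi[k+1,\infty)}{\kappa(k)},\qquad \mathbb E_k\tau_y\le H(y),\qquad \mathbb P_k(\tau_y<\tau_o)=\frac{H(k)}{H(y)}.\tag{2.1}$$

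## 3. Finite Sample Bounds when Jumps are Rare

### 3.1. A bound for many levels

The local moves between two attempts have the combined kernel
$$R_j=p\sum_{t\ge0}(1-p)^tP_j^t.$$

**Assumption 3.1.** There are a partition of $\Omega$ into *modes* $A_1,\dots,A_M$ and numbers $\omega,a\in(0,1]$, $B\ge1$ and $\eta_0,\dots,\eta_K\ge 0$ with the following properties.

1. $\pi_j(A_k)\ge\omega$ for all $j,k$.
2. For all $x$, $R_j(x,\cdot)$ is within $\eta_j$ of some mixture of the measures $\pi_j(\cdot|A_k)$. At the top level, $R_K(x,\cdot)$ is within $\eta_K$ of $\pi_K$.
3. For $j<K$, the rings $r$ with $\pi_j(r)>B\pi_{j+1}(r)$ have total $\pi_j$-mass at most $\eta_j$.
4. For $j<K$, any two rows of the matrix $\big(\int\pi_j(dx|A_k)J_j^{\pi_{j+1}}(x,A_l)\big)_{k,l}$ are within distance $1-a$.

Item 2 is mixing within modes, item 3 is overlap of adjacent levels, and item 4 says that ideal jumps connect the modes. Call level $j$ *neutral* if at least one of the following holds.

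- (N1) $M=2$, or $V$ has the same law under every $\pi_j(\cdot|A_k)$.
- (N2) One step of $R_j$ from $\pi_j$ changes the mode with probability at most $\eta_j$.
- (N3) $R_j(x,\cdot)$ is within $\eta_j$ of $\pi_j$ for all $x$.

Let $K_*$ be the number of levels that are not neutral. For bimodal or symmetric targets, $K_*=0$.

**Theorem 1 (Upper bound).** *There is an absolute constant $C_0$ with the following property. Let Assumption 3.1 hold, fix $\epsilon,\delta\in(0,1)$ and $n\ge1$, and put*
$$D=\frac{C_0}{a\omega},\qquad \xi=\frac{\epsilon}{D^{K_*+4}B(K+1)},\qquad \ell=\Big\lceil \frac{C_0m^2}{p^{2}\xi^{2}}\log\frac{2KMmn}\delta\Big\rceil .$$
*Suppose that $D^{K_*+4}B\sum_j\eta_j\le\epsilon$ and that the lag satisfies $T\ge m\ell/\xi^2$. Then for any starting points and any $f:\Omega\to[0,1]$, with probability at least $1-\delta$,*
$$|\widehat\pi_t(f)-\pi_0(f)|\le\epsilon\qquad\text{for all }T_0+T\le t\le n.$$

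**Remark 3.2.** Item 2 follows from a spectral gap within modes. Drop the index $j$ and let $\Omega$ be finite. Let $\Pi$ be conditional expectation given the mode, and suppose the Dirichlet form of $P$ satisfies $\|g-\Pi g\|_2^2\le\tau\,\mathcal E(g,g)$. Let $h_0,h$ be the densities of $\delta_x$ and $R(x,\cdot)$. Since $h=ph_0+(1-p)Ph$,
$$4(1-p)\,\mathcal E(\sqrt h,\sqrt h)\le(1-p)\,\mathcal E(h,\log h)=p\,\pi\big((h_0-h)\log h\big)\le p\log(1/\pi_{\min}).$$
Hence
$$\tfrac12\|h-\Pi h\|_1\le2\|\sqrt h-\Pi\sqrt h\|_2\le\big(2p\tau\log(1/\pi_{\min})\big)^{1/2}.$$
The same argument with one mode treats the top level. So when $K_*=0$, the other parameters are polynomial, and the exceptional mass in item 3 is negligible, an inverse polynomial $p$ gives a polynomial running time.

### 3.2. Preliminary results

Cut the run of each level into consecutive *blocks* of length $\ell$. Write $J_t$ for the jump kernel in force at time $t$, with $J_t=P_K$ at the top level. For a block at level $j$, put
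$$\lambda=\frac1\ell\sum_t\delta_{X_t^{(j)}},\qquad\lambda'=\frac1\ell\sum_tJ_t(X^{(j)}_t,\cdot).$$

**Lemma 3.3 (Block averages).** *Let $\phi:\Omega\to[-1,1]$ be deterministic, or determined by the levels above $j$. Then $|\lambda(\phi)-\lambda'R_j(\phi)|\le\xi/m$, except with probability $C\exp(-c\,p^2\ell\xi^2/m^2)$.*

*Proof.* As in [19], condition on the hotter levels. Level $j$ is then a Markov chain with kernels $Q_t=(1-p)P_j+pJ_t$. From $R_j\phi=p\phi+(1-p)P_jR_j\phi$ we get
$$p(\phi-J_tR_j\phi)=R_j\phi-Q_tR_j\phi .$$
Summed along the block, the right side is a martingale with increments bounded by $2$, plus a boundary term bounded by $2$. Apply Azuma's inequality. ∎

Fix $j<K$, and let $g$ be a probability density with respect to $\pi_{j+1}$ that is constant on modes. Define the stochastic matrices
$$\mathsf J_g(k,l)=\int\pi_j(dx|A_k)J_j^{g\pi_{j+1}}(x,A_l),\qquad \mathsf R(k,l)=\int\pi_j(dx|A_k)R_j(x,A_l).$$
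The kernel $J_j^{g\pi_{j+1}}$ is a Metropolis–Hastings kernel for $g\pi_j$. So $\mathsf J_g$ is reversible for the probability vector $\rho_k\propto g_k\pi_j(A_k)$. It is also positive semidefinite, because $\min(w_j(x),w_j(y))$ is a positive semidefinite function on each ring. The matrix $\mathsf R$ is reversible for $(\pi_j(A_k))_k$.

The next lemma shows that neutral levels do not amplify errors in the mode weights.

**Lemma 3.4 (Mode weights).** *Suppose $\operatorname{osc}(g)\le\epsilon'\le1/D$. Let $u$ be a probability vector with $\|u-u\mathsf J_g\mathsf R\|_1\le Ce$, where $e\ge\eta_j/\omega$, and put $h_k=u_k/\pi_j(A_k)$. If $C_0$ is large enough in terms of $C$, then*
$$\operatorname{osc}(h)\le\begin{cases}\epsilon'+De&\text{if level $j$ is neutral,}\\ D(\epsilon'+e)&\text{otherwise,}\end{cases}$$
*provided the right side is at most $1$.*

*Proof.* The rows of $\mathsf J_g$ and $\mathsf J_1$ differ by $O(\epsilon')$. So by item 4, $\mathsf J_g$ contracts total variation by a factor $1-a/2$.

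Under (N1), we have $u\mathsf J_g=(1-a')u+a'\rho$ for some $a'\in[a/2,1]$. For $M=2$ this follows from reversibility and positive semidefiniteness. In the other case, the mode of the proposal has law $\rho$ and is independent of the two energies, which decide acceptance. Therefore $u$ is within $O(e/a)$ of
$$a'\sum_{i\ge0}(1-a')^i\rho\,\mathsf R^{i+1}.$$
On densities, $\mathsf R$ acts by averaging. So the density of this vector has oscillation at most $\epsilon'$.

Under (N2), $u=u\mathsf J_g+O(e)$, so $u$ is within $O(e/a)$ of $\rho$. Under (N3), $u$ is within $O(e)$ of $(\pi_j(A_k))_k$. At any level, $u=u\mathsf J_1\mathsf R+O(\epsilon'+e)$, so $u$ is within $O((\epsilon'+e)/a)$ of $(\pi_j(A_k))_k$. In each case, divide by $\pi_j(A_k)\ge\omega$. ∎

### 3.3. Proof of Theorem 1

At level $j<K$, let $\chi_l=R_j\mathbf 1_{A_l}$. For $y$ in a ring $r$, put
$$F^{(j)}_{kl}(y)=\frac1{\pi_j(r)}\int_{r\cap A_k}\alpha_j(x,y)\big(\chi_l(y)-\chi_l(x)\big)\,\pi_j(dx).$$
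For a block at level $j$, let $\nu$ be the pool at its start, and let $U$ be the union of the rings with $\nu(r)<\xi/m$.

Apply Lemma 3.3 to every block up to time $n$, with whichever of the following functions are defined:
$$f,\qquad \mathbf 1_r,\qquad F^{(j-1)}_{kl}\mathbf 1_r,\qquad \mathbf 1_U,\qquad J_j^\nu\chi_l .$$
By the choice of $\ell$, all these estimates hold with probability at least $1-\delta$. We work on this event.

For a block, let $u_l=\lambda'R_j(A_l)$, and let $h$ equal $u_l/\pi_j(A_l)$ on $A_l$. By item 2, $\lambda'R_j$ is within $2\eta_j$ of $h\pi_j$. Also $\sum_lh_l\le1/\omega$.

Put $e_j=B(\eta_j+\eta_{j+1}+\xi)/\omega^2$, with $\eta_{K+1}=0$. Starting from $\epsilon_{K+1}=0$, let $\epsilon_j=\epsilon_{j+1}+De_j$ at neutral levels and $\epsilon_j=D(\epsilon_{j+1}+e_j)$ at the others. The hypotheses give
$$\epsilon_j\le D^{K_*+1}\sum_ie_i\le\epsilon/D.$$
We show by downward induction that $\operatorname{osc}(h)\le\epsilon_j$ for every block at level $j$. For $j=K$ this follows from item 2.

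Fix a block at level $j<K$. Its pool $\nu$ is within $\ell/T\le\xi$ of an average of complete blocks of level $j+1$. Let $g$ be the corresponding average of their densities $h$, and put $\nu'=g\pi_{j+1}$. Then $\operatorname{osc}(g)\le\epsilon_{j+1}$, so $1/2\le g\le2$. For $F=1$ and for $F=F^{(j)}_{kl}$,
$$\sum_r|(\nu-\nu')(F\mathbf 1_r)|\le C(\eta_{j+1}+\xi).\tag{3.1}$$
We now approximate $u_l=\lambda'(\chi_l)$ in three steps, each with error $O(\omega e_j)$.

*Freezing the pool.* By (3.1) and item 3, $\pi_j(U)=O(\omega^2e_j)$, and so $\lambda(U)=O(\omega e_j)$. A ring outside $U$ holds at least $T\xi/m$ samples and gains at most $\ell$ during the block. On such a ring, $J_t$ is within $\xi$ of $J_j^\nu$. Hence
$$u_l=\lambda(J_j^\nu\chi_l)+O(\omega e_j)=(h\pi_j)(J_j^\nu\chi_l)+O(\omega e_j).$$

*Replacing $\nu$ by $\nu'$.* This changes the last expression by
$$\sum_kh_k\sum_r\pi_j(r)\big[\nu(F^{(j)}_{kl}|r)-\nu'(F^{(j)}_{kl}|r)\big],$$
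where $\nu(\cdot|r)=0$ if $r$ is empty. In absolute value, the bracket is at most $2$, and it is also at most
$$\frac{|(\nu-\nu')(F^{(j)}_{kl}\mathbf 1_r)|+|(\nu-\nu')(r)|}{\nu'(r)}.$$
We have $\pi_j(r)\le2B\nu'(r)$ outside rings of total $\pi_j$-mass $\eta_j$. So (3.1) gives the required bound.

*Averaging within modes.* The measure $(h\pi_j)J_j^{\nu'}$ has a density $\tilde h\le4/\omega$, since $h\le2g/\omega$ and $g\pi_j$ is invariant. Let $\Pi$ be conditional expectation given the mode under $\pi_j$. By self-adjointness and item 2,
$$|\pi_j(\tilde h\,(\chi_l-\Pi\chi_l))|=|\pi_j(\mathbf 1_{A_l}(R_j-R_j\Pi)\tilde h)|\le8\eta_j/\omega .$$

Now $\pi_j(\tilde h\,\Pi\chi_l)=(u\mathsf J_g\mathsf R)_l$. Summing over the $M\le1/\omega$ modes gives $\|u-u\mathsf J_g\mathsf R\|_1\le Ce_j$, and Lemma 3.4 completes the induction.

Finally, average over the blocks of level $0$. This gives
$$|\widehat\pi_t(f)-\pi_0(f)|\le2\xi+2\eta_0+e^{\epsilon_0}-1\le\epsilon.\qquad∎$$

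## 4. Equi-Energy Sampler vs. Parallel Tempering

### 4.1. The Model

Let $N$ be even and $\Omega=\{-1,1\}^N$. The Curie–Weiss model has magnetization $S(x)=\sum_ix_i$ and energy $V=-S^2/(2N)$. Unless stated otherwise, $K$ is an odd integer with $|K-\sqrt N|\le1$, and
$$\beta_j=2(1-j/K).$$
Spacing of order $N^{-1/2}$ is the usual choice for making adjacent levels overlap. The kernel $P_j$ is Metropolis, with a proposal that holds with probability $1/2$ and otherwise flips a uniform spin. The target has two modes of equal weight, near $S=\pm0.96N$. The rings are *exact* if they are the level sets of $V$.

### 4.2. Main Results

**Theorem 2 (The threshold).** *Fix $0<\gamma\le1/2$ and let $N$ be large.*

*(a) Let $p\le N^{-3/2-\gamma}$, let the lag satisfy $T\ge(N/p)^C$, and let the rings and starting points be arbitrary. For any $[0,1]$-valued function $f$ of the magnetization, with probability at least $1-e^{-N}$,*
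$$|\widehat\pi_t(f)-\pi_0(f)|\le N^{-\gamma/2}\qquad\text{for all }T_0+T\le t\le e^N.$$

*(b) Let $p\ge N^{-3/2+\gamma}$, let the rings be exact, and take any lag $T\ge N^7$. Start the levels from independent draws of their targets $\pi_j$. Then*
$$\mathbb E\big[\operatorname{sgn}S(X^{(0)}_t)\,\operatorname{sgn}S(X^{(0)}_{t'})\big]=1-o(1),$$
*uniformly over $T_0+N^4<t,t'\le\exp(N^{\gamma/100})$.*

In case (b), it follows that $|\widehat\pi_t(\operatorname{sgn}S)|\to1$ in probability for $T_0+N^5\le t\le\exp(N^{\gamma/100})$. The true value is $0$.

From a bad start, the failure for larger $p$ does not depend on the other tuning choices.

**Theorem 3 (General rings, ladders and schedules).** *Take any $K\ge1$, any ladder $2=\beta_0\ge\dots\ge\beta_K\ge0$ and any starting times. Take any rings for which every proposed jump is accepted with probability at least $a$. Start every level with all spins equal to $+1$. Then*
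$$\mathbb P\big(S(X^{(0)}_t)\le-N/2\text{ for some }t\le n\big)\le CKn^2e^{-c\,p\,aN/K}.$$

Here $\pi_0(S\le-N/2)\to1/2$. For the ladder of Section 4.1, rings of width $O(\sqrt N)$ have constant $a$. The mixing time is then at least $e^{c\sqrt N}$ for constant $p$.

The failure does not need two modes either.

**Theorem 4 (Independent coordinates).** *Let $\Omega=\{0,1\}^N$ and $V(x)=\sum_ix_i$, with the ladder and proposal of Section 4.1. Use exact rings, a fixed $p$ and any lag $T\ge N^3$, and start every level at the zero vector. Then for $T_0+N^3\le t\le\exp(N^{1/4})$,*
$$\mathbb E\big(\widehat\pi_t(x_1)-\pi_0(x_1)\big)^2=(1-o(1))\operatorname{Var}_{\pi_0}(x_1).$$

### 4.3. Comparison with the non-adaptive samplers

Parallel tempering is rapidly mixing on the Curie–Weiss model [17]. For our ladder and the magnetization process, this follows from the general bound of [21]. That bound is polynomial in the number of levels, the relaxation times within modes and at the top level, and the inverse overlap. These quantities are controlled by Lemma 4.1 below. Theorems 2(b) and 3 therefore separate the two algorithms by a stretched exponential factor.

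For constant $p$ and exact rings, the limiting chain forgets the sign of $S$ in $O(1)$ steps. In the setting of Theorem 2(b), no choice of $p$ lets the actual sampler forget it in $N^{3/2-2\gamma}$ steps. Either the theorem applies, or with high probability no attempt is made in that time.

In Theorem 4 each $P_j$ has Ollivier curvature at least $1/(2N)$ in the Hamming metric. Plain Metropolis thus has mean squared error $O(N/t)$, while the equi-energy sampler has the error of a single draw.

### 4.4. Preliminary results

Call $Y=|S|/2$ the *height*. Under $P_j$ it is a birth and death chain, whose stationary law we denote by $\bar\pi_j$. Put $s_j=\beta_j(N+1)/N-1$ and $v_y=(2y+1)/(N+1)$. A direct computation gives
$$\log\frac{\pi_j(S=2y)}{\pi_j(S=2y+2)}=\psi_j(v_y),\qquad \psi_j(v)=2\operatorname{artanh}v-2(1+s_j)v.\tag{4.1}$$
Let $v_j^*$ be the largest zero of $\psi_j$ in $[0,1)$. Define the real number $b_j$ by $v_{b_j}=v_j^*$, and let $o_j=\lceil b_j\rceil$. Since $K$ is odd, $|s_j|\asymp|K-2j|/K\ge1/K$.

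**Lemma 4.1.**

1. *Under $P_j$, $\theta_j:=\max_y\mathbb E_y\tau_{o_j}\le CN\log N/|s_j|$. In particular $\sum_j\theta_j\le CN^{3/2}\log^2N$.*
2. *$\bar\pi_j(y)\le C\bar\pi_j(o_j)\exp\big(-cN(v_y^2-v_j^{*2})^2\big)$.*
3. *Let $B=\exp(C\sqrt{\log N})$. For $j<K$ there is a set of heights containing $o_j$ on which $1/B\le w_j\le B$, and which has probability at least $1-N^{-3}$ under both $\pi_j$ and $\pi_{j+1}$.*

The next two lemmas concern the setting of Theorem 2(b). Attempts do not change the height. So the height processes $Y^j$, together with their attempt times, are independent across levels, and each $Y^j$ is stationary and reversible. Put
$$s_\circ=N^{-(1-\gamma)/2},\qquad\sigma=\sqrt{N/s_\circ},\qquad\Lambda=N^{\gamma/100},\qquad n=\lfloor e^\Lambda\rfloor,\qquad L=\lfloor\sigma/\Lambda^2\rfloor .$$
We may assume $T\le n$. The *window* is the set of levels $j_1\le j\le j_2$ with $s_\circ\le s_j\le2s_\circ$. It contains on the order of $N^{\gamma/2}$ levels, all slightly colder than the critical temperature.

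**Lemma 4.2 (The edge of the pool).** *In the window, $b_j-b_{j+1}\asymp\sigma$. There are integers $q_j\le r_j$ in $[b_j,b_j+\Lambda\sigma]$ and $r_j'<r_j-L$, with $r_{j+1}\le q_j-L$, such that:*

1. *With probability $1-O(N^{-3})$, $Y^j$ visits $q_j$ in its first $T$ steps.*
2. *With probability at least $c/\log N$, $Y^j$ visits $r_j$ in its first $T$ steps and, during its first $10T$ steps, does not visit $r'_j$ between two visits to $[r_j-L,\infty)$.*
3. *With probability $1-o(1)$, $Y^{j+1}$ stays below $r_j'$ during its first $11T$ steps.*

**Lemma 4.3 (Typical paths).** *For $j\le j_2$, let $\mathcal G_j$ be the event that the following hold up to time $n$.*

1. *$Y^j$ never equals $0$, and any $N^4$ consecutive steps include an attempt at height $o_j$. If $j\ge1$, then $Y^j$ visits $o_{j-1}$ in its first $T$ steps.*
2. *If $j$ is in the window, then $|Y^j-b_j|\le\Lambda\sigma$ throughout, $Y^j$ moves by less than $L$ over any stretch without an attempt, and $Y^j$ visits $q_j$ in its first $T$ steps.*

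*Then $\mathbb P(\mathcal G_j)=1-O(N^{-3})$.*

These three lemmas are proved in the Appendix.

### 4.5. Proof of Theorem 2(a)

The magnetizations themselves form an equi-energy sampler. We apply Theorem 1 to it, with modes $\{S\ge0\}$ and $\{S<0\}$. Then $K_*=0$. We may take $\omega=1/3$, since $\pi_j(S=0)=O(N^{-1/2})$.

*Items 3 and 4.* By Lemma 4.1(3), the rings with $\pi_j(r)>2B\pi_{j+1}(r)$ have total $\pi_j$-mass at most $2N^{-3}$. So item 3 holds with $2B$ in place of $B$.

Draw $x\sim\pi_j$, and draw $y$ from $\pi_{j+1}$ conditioned on the ring of $x$. Apart from mass $2N^{-3}$, the law of $y$ is bounded by $2B\pi_{j+1}$. So with probability $1-o(1)$, both points lie in the set of Lemma 4.1(3) and $S(y)\ne0$. Given such heights, the sign of $y$ is uniform and the acceptance probability is at least $B^{-2}$. The matrix in item 4 is $2\times2$ and positive semidefinite, so we may take $a=B^{-2}/3$.

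*Item 2.* Run $P_j$ from an arbitrary point. Let $G$ be geometric on $\{0,1,\dots\}$ with parameter $p$, so that the state at time $G$ has law $R_j$.

At an independent geometric time with parameter $1/(8\theta_j)$, the chain has already hit height $o_j$ with probability at least $7/8$. By lack of memory, the laws of the height at that time from any two starts are within $1/2$. Let $U$ be a sum of $\lceil3\log_2N\rceil$ independent such times. Then $Y_U$ is within $N^{-3}$ of $\bar\pi_j$ from every start. Moreover, the laws of $G$ and $G+U$ are within $p\,\mathbb EU$.

Put $\eta=p\,\mathbb EU+N^{-3}$ and $z=\mathbb P(\tau_0>G)$. The events $\{\tau_0>G\}$ and $\{\tau_0>G+U\}$ are nested, so they differ with probability at most $p\,\mathbb EU$. Hence the pair $(Y_{G+U},\mathbf 1\{\tau_0>G+U\})$ is within $\eta$ of $\bar\pi_j\otimes\mathrm{Bernoulli}(z)$. The value $(0,1)$ is impossible, so $z\bar\pi_j(0)\le\eta$.

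The sign keeps its initial value until $\tau_0$, and is uniform afterwards. So $R_j(x,\cdot)$ is within $C\eta$ of $z\,\pi_j(\cdot|A)+(1-z)\pi_j$, where $A$ is the mode of $x$. At the top level $o_K=0$, so $z\le p\theta_K$. Item 2 therefore holds with $\eta_j=C(p\theta_j\log N+N^{-3})$.

By Lemma 4.1(1), $\sum_j\eta_j\le CN^{-\gamma}\log^3N$. Since $B$ and $D$ are $N^{o(1)}$, Theorem 1 applies with $\epsilon=N^{-\gamma/2}$, $\delta=e^{-N}$ and $n=\lfloor e^N\rfloor$. ∎

### 4.6. Proof of Theorem 2(b)

#### 4.6.1. Proof sketch

We follow the ancestors of two samples up the ladder. In the window, the typical height falls by about $\sigma$ per level. Where the pool is non-empty, an ancestral line can fall by only $L\ll\sigma$ per level. Both lines are therefore carried to the edge of the pool. They also move quickly to the early part of each run. There the edge consists of a single excursion with probability at least $c/\log N$, and the lines merge.

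#### 4.6.2. The proof

The *parent* of a sample produced by a successful jump is the stored sample that was copied. The parent of any other non-initial sample is the previous state of its level. Following parents gives a *lineage*.

Suppose a lineage enters level $j$ at time $t_j$ and height $y_j$. Its *age* there is $a_j=t_j-T_j$, and $a_{j+1}\le a_j+T$. We *kill* the lineage at the first level $j\le j_2$ at which $\mathcal G_j$ fails or $a_j\le N^4$, and set its age to $0$ from then on. If it is alive at level $j$ and $\mathcal G_{j+1}$ holds, Lemma 4.3(1) shows that it passes to level $j+1$ within $N^4$ steps. The sign of $S$ is constant along a live lineage.

It suffices to show that the lineages of $X_t^{(0)}$ and $X_{t'}^{(0)}$ survive and merge with probability $1-o(1)$. Let $\mathcal F_j$ be generated by the heights and attempt times of levels $0,\dots,j$, and by the entry points of both lineages into those levels. Then $Y^{j+1},Y^{j+2},\dots$ are independent of $\mathcal F_j$.

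**Step 1: the lineages survive.** Index $Y=Y^{j+1}$ by age, and let $T'=\lfloor T/2\rfloor$. Let $Z_k(y)$ count the visits to $y$ at ages $k,\dots,k+T'$. Every pool used by level $j$ contains the ages $0,\dots,T$. So, given $\mathcal F_j$ and $Y$, a lineage lands at a particular age $k\le N^4$ with probability at most $1/Z_k(Y_k)$.

For each $y$, comparison with a harmonic sum gives
$$\sum_{k\le T':\,Y_k=y}\frac1{Z_k(y)}\le1+\log T.$$
Summing over $y$ and using stationarity, $\mathbb E[1/Z_k(Y_k)]\le CN\log T/T$. The total probability of being killed is thus at most
$$CK\big(N^{-3}+N^5\log T/T\big)=o(1).$$

**Step 2: ages contract.** We claim that
$$\mathbb E[a_{j+1}\mid\mathcal F_j]\le0.6\,(a_j+T).\tag{4.2}$$
Suppose the lineage is alive at level $j$. Let $W=[T_{j+1},t_j]$, and let $I$ be the set of heights visited by $Y^{j+1}$ during $W$.

By stationarity, the probability that a given height is first visited at age $k$ is non-increasing in $k$, so it is at most $1/k$. Hence, except with probability $N^5/T\le N^{-2}$, no height is first visited in the last $N^4$ steps of $W$.

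On that event and on $\mathcal G_{j+1}$, the lineage leaves level $j$ at the last attempt before $t_j$ whose height lies in $I$. Call this height $y^*$, and put $y^*=\max I$ if there is no such attempt. Then $y^*$ is determined by $\mathcal F_j$ and $I$. The lineage lands on a uniform visit to $y^*$ in an initial segment of $W$. So its mean age is at most the average age of all visits to $y^*$ in $W$.

Reversing time in $W$ preserves both the law of $Y^{j+1}$ and the set $I$. This average therefore has conditional expectation $(a_j+T)/2$, which proves (4.2).

Let $\Sigma_j$ be the sum of the two ages. Since $\Sigma_j\le2e^\Lambda$, iterating (4.2) for $k=\lceil C\Lambda\rceil$ levels gives $\mathbb E[\Sigma_{j+k}|\mathcal F_j]\le4T$. So
$$\mathbb P(\Sigma_{j+k}\le9T\mid\mathcal F_j)\ge1/2.\tag{4.3}$$

**Step 3: the lineages reach the edge of the pool.** Let $j,j+1$ be in the window, and let $q$ be any height that $Y^{j+1}$ visits in its first $T$ steps. We claim that a surviving lineage satisfies
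$$y_{j+1}\ge\min(y_j,q)-L.\tag{4.4}$$
Suppose not, and consider the jump that copied the sample at height $y_{j+1}$. From that time on, the pool contains every height between $y_{j+1}$ and $q$. Between that jump and time $t_j$, the path $Y^j$ crosses $[y_{j+1},y_{j+1}+L]$. By Lemma 4.3(2), it makes an attempt during the crossing, and this attempt succeeds. But the jump we started from was the last successful one before $t_j$, a contradiction.

Apply (4.4) with $q=q_{j+1}\le q_j-L$. By induction,
$$y_j\ge\min\big(b_{j_1}-\Lambda\sigma-(j-j_1)L,\ q_j-L\big).$$
Also $q_j\le b_{j_1}+\Lambda\sigma-c(j-j_1)\sigma$ and $L=o(\sigma)$. So for $j\ge j_1+C\Lambda$,
$$y_j\ge q_j-L\ge r_{j+1}.\tag{4.5}$$

**Step 4: the lineages merge.** Let $j_1+C\Lambda\le j\le j_2-2$. Let $\mathcal B_j$ be the intersection of the events in Lemma 4.2(2) and (3), taken at index $j+1$. These two events concern different levels, so $\mathbb P(\mathcal B_j)\ge c/\log N$. The event $\mathcal B_j$ is independent of $\mathcal F_j$.

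Suppose that $\mathcal B_j$ holds, that $\Sigma_j\le9T$, and that both lineages survive. By (4.5), and by (4.4) with $q=r_{j+1}$, both enter level $j+1$ at heights at least $r_{j+1}-L$. Their ages there are at most $10T$. Between the two entry times, $Y^{j+1}$ therefore stays above $r'_{j+1}$.

Level $j+2$ has run for at most $11T$ steps by then, so all those rings are empty. No jump succeeds between the two entry times. The later lineage thus passes through the entry point of the earlier one, and they merge.

Cut this range of levels into at least $cN^{\gamma/2}/\Lambda$ groups of $k+2$ consecutive levels. By (4.3), each group contains a level $j$ with $\Sigma_j\le9T$ and $\mathcal B_j$, with conditional probability at least $c/\log N$ given the earlier groups. The probability that no group does is at most
$$\exp\big(-cN^{\gamma/2}/(\Lambda\log N)\big)=o(1).$$
Together with Step 1, this proves the theorem. ∎

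### 4.7. Proof of Theorem 3

Let $y_*=\lfloor N/10\rfloor$ and $L=\lfloor N/(10K)\rfloor$. Every level starts at the maximal height, and jumps stay within rings. So if a ring is non-empty, then so is every ring of greater height. We exclude two events up to time $n$.

First, some level might take $L$ consecutive steps in non-empty rings without accepting a jump. This has probability at most $Kn(1-pa)^L$.

Second, some level might travel from height $y_*$ to $0$ and back to $y_*$ without accepting a jump. By (4.1) and compactness in $\beta\in[0,2]$, the function $\log\bar\pi_j$ varies by at least $cN$ on $[0,y_*]$. Choose $y,y'$ in this interval with $\bar\pi_j(y')\le e^{-cN}\bar\pi_j(y)$. The round trip includes a passage from $y$ to $y'$ by local moves. By reversibility, $\mathbb P_y(\tau_{y'}\le n)\le ne^{-cN}$. So this event has probability at most $(K+1)n^2e^{-cN}$.

Let $d_j$ be the larger of $y_*$ and the greatest height at which level $j$ has $S<0$. Outside the two events, $d_K=y_*$. For $j<K$, cut the run at its accepted jumps, and consider one piece.

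If the piece starts above height $d_{j+1}$, then it starts with $S>0$. So it cannot have $S<0$ above height $y_*$. If it starts at or below $d_{j+1}$, then all rings above $d_{j+1}$ are non-empty. So it cannot climb above $d_{j+1}+L$.

Thus $d_j\le d_{j+1}+L$. It follows that $d_0\le N/5$, and so $S\ge-2N/5$ throughout level $0$. ∎

### 4.8. Proof of Theorem 4

Let $L=\lceil N^{1/3}\rceil$. With probability $1-o(1)$, any $L$ consecutive steps of any level $j<K$ up to time $\exp(N^{1/4})$ include an attempt.

The energies of the levels are independent birth and death chains, which come within $N^{-3}$ of stationarity in $N^2$ steps. Their stationary laws are binomial, with means $m_j=N/(1+e^{\beta_j})\ge m_0+cj\sqrt N$. Put $E=m_0+\sqrt N\log\log N$. Then $\pi_j(V\ge E+jL)\ge N^{-1/2}$. So with probability $1-o(1)$, every level $j\ge1$ visits all energies up to $E+jL$ in its first $N^3$ steps.

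Fix a time $s$ with $T_0+N^2\le s\le t$. With probability $1-o(1)$, $|V(X^{(0)}_s)-m_0|\le\sqrt N\log\log N$. By induction, the lineage of this sample enters level $j$ with energy at most $E+jL$ and, for $j<K$, leaves it within $L$ steps. It cannot reach an initial state on the way, because those have energy $0$. So $X_s^{(0)}$ is within Hamming distance $KL=O(N^{5/6})$ of a top-level sample with $|V-m_0|\le3N^{5/6}$.

The energy of the top level has upward drift at least $c$ while $V\le N/4$. With probability $1-o(1)$, it crosses this band in $O(N^{5/6})$ steps and does not return before time $\exp(N^{1/4})$. Hence for any two such times $s,s'$, the samples differ in $o(N)$ coordinates with probability $1-o(1)$.

Put $q=m_0/N=\pi_0(x_1)$. Since the coordinates are exchangeable,
$$\mathbb E\big[(X^{(0)}_{s,1}-q)(X^{(0)}_{s',1}-q)\big]=\frac1N\,\mathbb E\sum_i(X^{(0)}_{s,i}-q)(X^{(0)}_{s',i}-q)=q(1-q)+o(1).$$
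Average over $s$ and $s'$. The first $N^2$ steps contribute $o(1)$. ∎

## 5. Discussion

In high dimensions, the limiting chain can be a poor guide to the equi-energy sampler. Frequent jumps make the limiting chain fast, and they also prevent the actual sampler from producing new material. Several questions remain.

1. The threshold is proved sharp only for exact rings and a ladder of about $\sqrt N$ levels. For rings of width $\sqrt N$, our results leave open the range $N^{-3/2}\ll p\ll N^{-1/2}$. A much finer ladder should permit a larger $p$.
2. Is the factor $D^{K_*}$ in Theorem 1 necessary? If so, there would be targets on which tempering is fast and rare jumps do not rescue the sampler.
3. One could forbid jumps into a ring until it holds many samples. This removes the bottleneck used in Theorem 2(b). Does it give a polynomial algorithm for constant $p$?

## 6. Appendix

**Proof of Lemma 4.1.** Drop the index $j$. We have $\psi(v)=2v(\varphi(v)-s)$, where $\varphi(v)=v^2/3+v^4/5+\cdots$. So $\psi$ is convex, negative on $(0,v^*)$ and positive on $(v^*,1)$. The series gives
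$$\psi(v)\ge2|s|(v-v^*)\quad(v\ge v^*),\qquad-\psi(v)\ge s\min(v,v^*-v)\quad(v\le v^*),\tag{6.1}$$
and $|\psi(v)|\ge\frac23v|v^2-v^{*2}|$ for all $v$. Downward moves have probability at least $c$ at all positive heights. So do upward moves at heights below $0.49N$, a range that contains every $o_j$.

For (1), first let $k>o$. Since $\psi$ increases beyond $v^*$, (2.1) and a geometric sum give
$$\mathbb E_k\tau_{k-1}\le C\big(1+1/\psi(v_k)\big).$$
Now let $k<o$. Convexity gives $-\psi(v_l)\ge(v_l/v_k)|\psi(v_k)|$ for $l\le k$. Hence $\bar\pi(k-i)\le\bar\pi(k)e^{-i|\psi(v_k)|/3}$, and
$$\mathbb E_k\tau_{k+1}\le C\min\big(N,\,1+1/|\psi(v_k)|\big).$$
Summing over $k$ with (6.1) proves (1).

For (2), sum the bound $|\psi(v)|\ge\frac23v|v^2-v^{*2}|$ between $o$ and $y$. Comparison with an integral gives
$$\log\frac{\bar\pi(o)}{\bar\pi(y)}\ge \frac{N(v_y^2-v^{*2})^2}{12}-C.$$

For (3), note that $V=-Nv_y^2/2+O(1)$ and $|v_j^{*2}-v_{j+1}^{*2}|\le3|s_j-s_{j+1}|$. By (2), there is an energy interval of length $C\sqrt{N\log N}$, centred at the energy of $o_j$, that has probability at least $1-N^{-3}$ under both laws. On it, $\log w_j$ varies by at most $C\sqrt{\log N}$, and the average of $w_j$ under $\pi_{j+1}$ lies in $[1/2,2]$. ∎

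**Proof of Lemma 4.2.** In the window, $v_j^{*2}=(3+o(1))s_j$. So $b_j\asymp\sigma N^{\gamma/2}\gg\Lambda\sigma$ and $b_j-b_{j+1}\asymp\sigma$. For $|y-b_j|\le2\Lambda\sigma$, (4.1) gives
$$\psi_j(v_y)\asymp\frac{y-b_j}{\sigma^2},\qquad\psi_{j+1}(v_y)-\psi_j(v_y)\asymp\frac1\sigma.\tag{6.2}$$
Together with Lemma 4.1(2), this shows that $\max\bar\pi_j\asymp1/\sigma$.

Let $H_j$ be the function of Section 2.3 for $Y^j$, with base point $o_j$. Write $z=(y-b_j)/\sigma$. For $1\le z\le2\Lambda$, (6.2) shows that $H_j(y)$ is comparable to the sum of its last $\sigma/z$ terms. Thus
$$H_j(y)\asymp\frac{\sigma}{z\,\bar\pi_j(y)}.$$
Also by (6.2), $-\log(\sigma\bar\pi_j(y))$ lies between $cz^2-C$ and $Cz^2$, and $\bar\pi_j(y)\ge ce^{cz}\bar\pi_{j+1}(y)$. Hence for $2\le z\le\Lambda$ and integers $0\le d\le\sigma$,
$$ce^{czd/\sigma}\le\frac{H_j(y)}{H_j(y-d)}\le Ce^{Czd/\sigma},\qquad H_{j+1}(y)\ge ce^{cz}H_j(y).\tag{6.3}$$

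Let $q_j$ and $r_j$ be the first heights at which $H_j$ reaches $T/\log^2N$ and $T\log N$ respectively. Since $N^7\le T\le e^\Lambda$, both have $c\sqrt{\log N}\le z\le C\sqrt\Lambda$. Let $r'_j=r_j-\lfloor c_0\sigma\rfloor$ for a small constant $c_0$. The factor $e^{c\sqrt{\log N}}$ exceeds every power of $\log N$, so (6.3) gives
$$H_j(q_j)\asymp T/\log^2N,\qquad H_j(r_j-L)\asymp H_j(r_j)\asymp T\log N,\qquad H_j(r'_j)\le T,$$
$$H_{j+1}(r'_j)\ge T\log N,\qquad H_{j+1}(q_j-L)\ge T\log N.$$
The last inequality says that $r_{j+1}\le q_j-L$.

We need two hitting estimates for these heights $y$. The first is that for $t\ge T$, starting from stationarity or from $o_j$,
$$\mathbb P\big(Y^j\text{ enters }[y,\infty)\text{ within }t\text{ steps}\big)\le Ct/H_j(y).\tag{6.4}$$
In stationarity, (2.1) shows that an excursion from $o_j$ that reaches $y$ begins at a given step with probability $1/H_j(y)$. We also have $\bar\pi_j(k)H_j(k)\le CN$ for $k>o_j$. So the probability of entering $[y,\infty)$ before hitting $o_j$ is at most $CN^2/H_j(y)$. This proves (6.4) in stationarity. A chain started anywhere in $[o_j,y]$ reaches $y$ stochastically sooner than one started at $o_j$, and $\bar\pi_j[o_j,y]\ge c$. This proves (6.4) from $o_j$.

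The second estimate is
$$\max_x\mathbb E_x\tau_y\le2\theta_j+H_j(y)\le2H_j(y),$$
which follows from (2.1) and Lemma 4.1(1). So $y$ is hit with conditional probability at least $1/2$ in any $\lceil4H_j(y)\rceil$ steps.

Taking $y=q_j$ gives (1), with failure probability $e^{-c\log^2N}$. Taking $y=r_j$ and cutting time into intervals of length $T$, stationarity shows that $r_j$ is visited in the first $T$ steps with probability at least $c/\log N$. By (6.4), (2.1) and the strong Markov property, the second condition in (2) fails with probability at most
$$\frac{CT}{H_j(r_j-L)}\cdot\frac{H_j(r_j')+CT}{H_j(r_j-L)}\le\frac C{\log^2N}.$$
This proves (2). Finally, (3) is (6.4) at level $j+1$ with $y=r'_j$. ∎

**Proof of Lemma 4.3.** For $j\le j_2$, Lemma 4.1(2) gives $\bar\pi_j(0)\le Ce^{-cN^\gamma}$. In the window it also gives $\bar\pi_j(|y-b_j|>\Lambda\sigma)\le CNe^{-c\Lambda^2}$. Both bounds survive a union over $n\le e^\Lambda$ times.

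From any height, the mean time until an attempt at $o_j$ is at most $C\theta_j/p\le N^{7/2}$. So a given run of $N^4$ steps contains no such attempt with probability at most $e^{-c\sqrt N}$.

By Lemma 4.1(3), $\bar\pi_j(o_{j-1})\ge c/(NB)$. Unimodality and (2.1) then bound the mean hitting time of $o_{j-1}$ by $N^3$. By Markov's inequality, this height is missed in the first $T$ steps with probability at most $N^{-4}$. The visit to $q_j$ is Lemma 4.2(1).

It remains to bound the movement between attempts in the window. Let
$$t_*=\lceil\Lambda^2/p\rceil\le2\Lambda^2\sigma^2N^{-\gamma/2}.$$
Except with probability $ne^{-\Lambda^2}$, any $t_*$ consecutive steps include an attempt.

The probability of a downward move is an $O(1/N)$-Lipschitz function of the height. By detailed balance and (6.2), the drift of $Y^j$ is therefore $O(\Lambda/\sigma)$ while $|Y^j-b_j|\le\Lambda\sigma$. Apply Azuma's inequality and a union bound. Except with probability $2nt_*e^{-c\Lambda^2}$, the displacement over any stretch of at most $t_*$ steps in this band is at most
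$$Ct_*\Lambda/\sigma+\Lambda\sqrt{t_*}\le C\sigma\Lambda^3N^{-\gamma/4}<L.\qquad∎$$
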